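\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{{\bm m}}
\newcommand{\n}{{\bm n}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bl}{{\bm l}}
\newcommand{\bh}{{\bm h}}
\newcommand{\e}{{\bm e}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\spn}{span}

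\begin{document}

\title[Determinantal formulas of minimal size]{Determinantal Formulas of Minimal Size for Rational Matrix Perturbations of Multiple Orthogonality Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ and $\wt\mu$ be matrices of moment functionals related by
$$L_1\wt\mu R_1=L_2\mu R_2,$$
where $L_1,L_2,R_1,R_2$ are arbitrary nonsingular polynomial matrices. A formula of Christoffel--Uvarov type writes a multiple orthogonal polynomial of $\wt\mu$, times a fixed polynomial factor, as a combination of multiple orthogonal polynomials of $\mu$. We find the least number of terms in such a formula for generic moments. The answer is explicit. It holds at every multi-index when $L_1=I$ and $R_2=I$, and at all large multi-indices in general. It is bounded on the lattice of multi-indices only if the perturbation is diagonal up to permutations.

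This number of terms is attained by a determinant that requires no normality assumption on $\mu$. We also evaluate the type I and type II determinants of Kozhan and Vaktn\"as in closed form, which answers a question of theirs.
\end{abstract}
\maketitle

\section{Introduction}

Let $P_0,P_1,\dots$ be the orthogonal polynomials of a positive measure $\mu$ on the real line. Suppose that $d\wt\mu=(\Phi/\Psi)\,d\mu$ is another positive measure, where $\Phi$ has simple zeros $z_1,\dots,z_N$ and $\Psi$ has simple zeros $w_1,\dots,w_M$ outside the support of $\mu$. By the theorems of Christoffel ($M=0$) and Uvarov \cite{Uva}, the orthogonal polynomial of $\wt\mu$ of degree $n\ge M$ is given, up to a constant, by
\begin{equation}\label{eq:uvarov}
\Phi(x)\wt P_n(x)=\det\begin{pmatrix}
P_{n+N}(x)&\cdots&P_{n-M}(x)\\
P_{n+N}(\bm z)&\cdots&P_{n-M}(\bm z)\\
Q_{n+N}(\bm w)&\cdots&Q_{n-M}(\bm w)
\end{pmatrix},\qquad Q_k(w)=\int\frac{P_k(x)}{x-w}\,d\mu(x).
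\end{equation}
Here $\bm z$ and $\bm w$ indicate one row for each zero. The formula is useful because the number of columns does not grow with $n$.

Kozhan and Vaktn\"as \cite[Theorems 3.1 and 3.3]{KV} extended \eqref{eq:uvarov} to multiple orthogonal polynomials of type I and type II, at every multi-index. They assume that the system $(\mu_1,\dots,\mu_r)$ is perfect and that the perturbation is diagonal, that is, $\Psi_j\wt\mu_j=\Phi_j\mu_j$. They leave aside perturbations that mix the functionals. They observe that some of their determinants are much larger than others. They also ask for a direct proof that their two normality determinants $D^{(I)}_\n$ and $D^{(II)}_\n$ vanish together.

Perturbations by polynomial matrices were treated on the step-line by Ma\~nas and Rojas \cite{MR1,MR2,MR3}. The closest work to ours is the recent paper of Ma\~nas \cite{Man}. Starting from a normal block of the original system, he constructs determinantal formulas and an existence criterion for two-sided matrix perturbations with arbitrary componentwise degrees, even on algebraic supports. He computes the orders of the determinants in these constructions. On the line they are bounded as long as the entries of each multi-index stay within a bounded distance of each other. All these results are upper bounds. We know of no earlier lower bound, and it is not clear from them whether a short formula can exist far from the step-line. There are many multiple orthogonal polynomials of each degree, with many linear relations among them, so a long expansion does not exclude a short one.

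This paper determines the minimal size. To state the result in the simplest case, take type II polynomials and a perturbation $\wt\mu\Psi=\Phi\mu$ of the row $\mu=(\mu_1,\dots,\mu_r)$. Here $\Phi$ is a scalar polynomial and $\Psi$ is a nonsingular $r\times r$ polynomial matrix. Put
\begin{equation}\label{eq:sintro}
s=1+\deg\Phi+\sum_{b=1}^r(n_b-n_b^-),\qquad n_b^-=\max\Big\{0,\min_{a:\,\Psi_{ab}\ne0}(n_a-\deg\Psi_{ab})\Big\}.
\end{equation}
For every $\mu$, perfect or not, $\Phi\wt P_\n$ is given by a determinant with $s$ columns whenever $\wt P_\n$ is unique (Theorem \ref{thm:formula}). For generic moments, $\Phi\wt P_\n$ is not a combination of fewer than $s$ type II polynomials of $\mu$, whatever their multi-indices (Theorem \ref{thm:minimal}). Both statements are proved for mixed-type orthogonality and two-sided perturbations, so they cover type I polynomials as well.

It follows that the determinants of \cite{KV} have minimal size. It also follows that, up to permutations, diagonal perturbations are the only ones whose formulas have bounded size at all multi-indices. For type II polynomials at large multi-indices, no other fixed polynomial in place of $\Phi$ gives a shorter formula (Theorem \ref{thm:prefactor}).

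The main result is the lower bound. The linear algebra behind Theorem \ref{thm:formula} is of the same kind as in \cite{KV,Man}. What that theorem adds is that $s$ columns suffice with no normality assumption, and that the constant of proportionality is computed. From the constant we obtain $D^{(I)}_\n$ and $D^{(II)}_\n$ as explicit multiples of one block Hankel determinant (Theorem \ref{thm:D}). For $r=1$ this is an identity of Krattenthaler \cite{Kra}. Related expressions for ratios of moment determinants, in terms of Christoffel--Darboux kernels and Riemann--Hilbert problems, appear in \cite{Del,Ber,BC}.

Section \ref{sec:prel} fixes the setting and constructs the columns of the determinant. Section \ref{sec:main} contains the formula and the lower bounds. Section \ref{sec:special} treats special cases, including the question from \cite{KV}. Section \ref{sec:example} works out a non-diagonal perturbation that occurs for Macdonald weights.

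\section{Preliminaries}\label{sec:prel}

\subsection{Rational Perturbations of Matrices of Functionals}\hfill\\

Let $\cV=\C[x]^{1\times q}$, $\cW=\C[x]^{p\times1}$ and $\cX=\C[x]^{p\times q}$. A \emph{system} is a $q\times p$ matrix $\mu=(\mu_{ab})$ of linear functionals on $\C[x]$, and its \emph{moments} are the numbers $\mu_{ab}[x^j]$. Equivalently, it is the single functional $\mu(X)=\sum_{a,b}\mu_{ab}[X_{ba}]$ on $\cX$. It defines the pairing
$$\ip PA_\mu=\mu(AP)=\sum_{a,b}\mu_{ab}[P_aA_b],\qquad P\in\cV,\quad A\in\cW.$$
For square polynomial matrices $L$ and $R$, the system $L\mu R$ is given by $(L\mu R)(X)=\mu(RXL)$. Thus $\ip PA_{L\mu R}=\ip{PL}{RA}_\mu$.

\begin{defn}
Let $L_1,L_2$ be $q\times q$ and $R_1,R_2$ be $p\times p$ polynomial matrices whose determinants are not identically zero. We call $\wt\mu$ a \emph{rational perturbation} of $\mu$ if
\begin{equation}\label{eq:pert}
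L_1\wt\mu R_1=L_2\mu R_2.
\end{equation}
The linear space of all pairs $(\mu,\wt\mu)$ satisfying \eqref{eq:pert} is denoted by $\cR$.
\end{defn}

The maps $X\mapsto R_iXL_i$ are injective, so either member of a pair in $\cR$ can be prescribed arbitrarily. Given $\mu$, the system $\wt\mu$ is determined on $R_1\cX L_1$ and is free on a finite-dimensional complement. These free values are the point masses.

Let $g$ and $f$ be the monic polynomials of least degree such that $gL_1^{-1}$ and $fR_2^{-1}$ are polynomial matrices. By minimality, $gL_1^{-1}$ is not the zero matrix at any point. Put
\begin{equation}\label{eq:PhiPsi}
L=gL_1^{-1}L_2,\qquad R=gR_1,\qquad \Phi=fL,\qquad \Psi=fRR_2^{-1}.
\end{equation}
Multiplying \eqref{eq:pert} by $gL_1^{-1}$ on the left and by $fR_2^{-1}$ on the right gives
\begin{equation}\label{eq:normalform}
\wt\mu\Psi=\Phi\mu,\qquad\text{that is,}\qquad\ip P{\Psi A}_{\wt\mu}=\ip{P\Phi}A_\mu.
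\end{equation}

\subsection{Multiple Orthogonal Polynomials of Mixed Type}\hfill\\

We use the setting of \cite{SVI,DK}. Write $\N=\{0,1,\dots\}$ and $\deg0=-\infty$. The unit vectors are $\e_a$, and $\bm1=(1,\dots,1)$. For an \emph{index} $(\m,\n)\in\N^q\times\N^p$ let
$$V_\m=\{P\in\cV:\deg P_a<m_a\text{ for all }a\},\qquad W_\n=\{A\in\cW:\deg A_b<n_b\text{ for all }b\}.$$
These spaces have dimensions $|\m|=\sum m_a$ and $|\n|=\sum n_b$. Their monomial bases $x^j\e_a$ are ordered lexicographically in $(a,j)$. Let $H_{\m,\n}$ be the $|\m|\times|\n|$ matrix of the pairing in these bases, and let
$$E(\m,\n)=\{P\in V_\m:\ip PA_\mu=0\text{ for all }A\in W_\n\}.$$

\begin{defn}
An index is \emph{regular} if $H_{\m,\n}$ has maximal rank. A system is \emph{perfect} if all indices are regular. If $|\m|=|\n|$, put $\tau_{\m,\n}=\det H_{\m,\n}$. If $|\m|=|\n|+1$, the \emph{multiple orthogonal polynomial} $P_{\m,\n}\in V_\m$ is the determinant of $H_{\m,\n}$ bordered on the right by the column of basis monomials of $V_\m$.
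\end{defn}

We have $P_{\m,\n}\in E(\m,\n)$. This vector is non-zero exactly when the index is regular, and then it spans $E(\m,\n)$. A tilde marks the corresponding objects for $\wt\mu$.

For a row $\mu=(\mu_1,\dots,\mu_r)$ we abbreviate $\tau_\n=\tau_{|\n|,\n}$ and $P_\n=P_{|\n|+1,\n}$. Then $\n$ is normal in the usual sense if and only if $\tau_\n\ne0$, and $P_\n/\tau_\n$ is the monic type II polynomial. For the transposed system, which is a column, $P_{\n,|\n|-1}/\tau_\n$ is the normalized type I polynomial. Statements about $P_{\m,\n}$ therefore cover both types.

\begin{defn}
A \emph{window} for $(\m,\n)$ is an index $(\m',\n')$ with $V_\m\Phi\subseteq V_{\m'}$ and $\Psi W_{\n'}\subseteq W_\n$. The \emph{smallest window} $(\m^+,\n^-)$ is given by
$$m_b^+=\max_{a:\,m_a>0,\ \Phi_{ab}\ne0}(m_a+\deg\Phi_{ab}),\qquad n_b^-=\max\Big\{0,\min_{a:\,\Psi_{ab}\ne0}(n_a-\deg\Psi_{ab})\Big\},$$
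where an empty maximum is $0$. We put $s(\m,\n)=|\m^+|-|\n^-|$.
\end{defn}

For type II polynomials, $s(\m,\n)$ is the number \eqref{eq:sintro}.

\subsection{Bases of Linearly Independent Polynomials}\hfill\\

The columns of our determinant form a basis of a space $E(\m,\n)$. Such a basis can be built from multiple orthogonal polynomials even when the system is not perfect.

\begin{lem}\label{lem:basis}
Let $(\m,\n)$ be regular with $s=|\m|-|\n|\ge1$. Then $E(\m,\n)$ has a basis consisting of vectors
$$x^iP_{\bk,\bl},\qquad \bk\le\m,\quad\bl\ge\n,\quad|\bk|=|\bl|+1,\quad0\le i<s.$$
If $\mu$ is perfect, one can take $P_{\bk_1,\bl_1},\dots,P_{\bk_s,\bl_s}$, for any sequences $\bk_1\le\dots\le\bk_s=\m$ and $\n=\bl_1\le\dots\le\bl_s$ that increase by unit steps and satisfy $|\bk_j|=|\bl_j|+1$.
\end{lem}

\begin{proof}
We show by induction on $s$ that $E=E(\m,\n)$ is spanned by vectors of the stated form. This is clear for $s=1$, so let $s\ge2$. Consider the following functionals on $E$: the coefficient of $x^{m_a-1}$ in $U_a$, for each $a$ with $m_a>0$, and $\ip U{x^{n_b}\e_b}_\mu$, for each $b$. Their kernels are the spaces $E(\m-\e_a,\n)$ and $E(\m,\n+\e_b)$. If one of the functionals is non-zero, its kernel has dimension $s-1$. The corresponding index is then regular, and the induction hypothesis applies to it.

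Let $E_0$ be the common kernel. Since $\ip{xU}A_\mu=\ip U{xA}_\mu$, we have $xE_0\subseteq E$. No non-zero finite-dimensional space is invariant under multiplication by $x$, so $E_0\ne E$. If two of the functionals are linearly independent, then $E$ is the sum of their kernels. Otherwise $E_0$ is the kernel of one non-zero functional, so it has dimension $s-1\ge1$. Then $xE_0\not\subseteq E_0$, and hence $E=E_0+xE_0$. In both cases the induction step is complete.

Now let $\mu$ be perfect and $j\ge2$. The coefficient in $P_{\bk_j,\bl_j}$ of the one monomial outside $V_{\bk_{j-1}}$ is $\pm\tau_{\bk_{j-1},\bl_j}\ne0$. So the $s$ listed vectors are linearly independent.
\end{proof}

For linear functionals $\xi_1,\dots,\xi_s$ on $V_\m$, where $s=|\m|-|\n|$, let $[\xi_1,\dots,\xi_s]$ be the determinant of $H_{\m,\n}$ bordered on the right by the columns of values of $\xi_1,\dots,\xi_s$ on the monomial basis. The next lemma is a standard identity for complementary minors.

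\begin{lem}\label{lem:kappa}
Let $(\m,\n)$ be regular with $s=|\m|-|\n|\ge0$, and let $U_1,\dots,U_s$ be a basis of $E(\m,\n)$. There is a number $\kappa\ne0$ such that
\begin{equation}\label{eq:kappa}
\det\big(\xi_i(U_j)\big)_{i,j=1}^s=\kappa\,[\xi_1,\dots,\xi_s]\qquad\text{for all }\xi_1,\dots,\xi_s.
\end{equation}
\end{lem}

\begin{proof}
By regularity there are $Y_1,\dots,Y_{|\n|}\in V_\m$ dual to the monomial basis of $W_\n$. Let $\kappa$ be the determinant of the coefficient matrix of the basis $Y_1,\dots,Y_{|\n|},U_1,\dots,U_s$. Multiplying the bordered matrix on the left by this matrix gives a block triangular matrix with diagonal blocks $I$ and $(\xi_j(U_i))$.
\end{proof}

\subsection{Generic Systems}\hfill\\

\begin{defn}
A subset of $\cR$ is \emph{thin} if it is covered by the zero sets of countably many polynomials in the moments, none of which vanishes identically on $\cR$. A statement holds for \emph{generic} pairs if it holds outside a thin set. The same terms are used in the space of all systems $\mu$.
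\end{defn}

The moments of $\mu$ and the point masses are free linear coordinates on $\cR$. A thin set is therefore never all of $\cR$: one can choose these coordinates algebraically independent over the coefficients of the countably many polynomials. By Baire's theorem, one can even choose each $\mu_{ab}$ to be a positive continuous weight on a prescribed compact interval.

The following dimension count is familiar from the theory of $1$-generic matrices \cite{Eis}.

\begin{lem}\label{lem:generic}
Let $V(t)$ and $W(t)$, $t\in\PP^1$, be algebraic families of subspaces of fixed finite-dimensional subspaces of $\cV$ and $\cW$, with $\dim V(t)>\dim W(t)$. For generic $\mu$ there is no $t$ for which a non-zero $A\in W(t)$ is orthogonal to $V(t)$. Moreover, a generic system is perfect, and so are both members of a generic pair in $\cR$.
\end{lem}

\begin{proof}
Only finitely many moments are involved, say $D$. For $A\ne0$ the map $P\mapsto AP$ is injective. Hence orthogonality of $A$ to $V(t)$ amounts to $\dim V(t)$ independent linear conditions on the moments. The variety of offending triples $(t,\C A,\mu)$ thus has dimension at most
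$$1+(\dim W(t)-1)+(D-\dim V(t))<D,$$
and its projection to $\C^D$ lies in a hypersurface. Without the parameter $t$, the same count applies to $V_\m$ and $W_\n$ whenever $|\m|\ge|\n|$. The case $|\m|<|\n|$ follows by transposition. The statement about pairs holds because either member of a pair can be prescribed.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{The Determinantal Formula}\hfill\\

In this subsection $\mu$ and $\wt\mu$ are any systems satisfying \eqref{eq:normalform} with nonsingular $\Phi$ and $\Psi$. Let $\varepsilon=|\m|-|\n|\in\{0,1\}$, and let $(\m',\n')$ be a window for $(\m,\n)$. Put
$$N=|\m'|-|\m|,\qquad M=|\n|-|\n'|,\qquad s=N+M+\varepsilon=|\m'|-|\n'|.$$

The rows of the determinant come from two lists of functionals on $V_{\m'}$. Let $\sigma_1,\dots,\sigma_N$ be a basis of the functionals that vanish on $V_\m\Phi$. Let $Z_1,\dots,Z_M$ span a complement of $\Psi W_{\n'}$ in $W_\n$, and let $\rho_1,\dots,\rho_M$ be any functionals with
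$$\rho_j(P\Phi)=\ip P{Z_j}_{\wt\mu},\qquad P\in V_\m.$$
We write $\bm\sigma(U)$ and $\bm\rho(U)$ for the columns of their values at $U$.

Let $y_1,\dots,y_N$ span a complement of $V_\m\Phi$ in $V_{\m'}$. Let $c_1$ be the determinant of the coefficients of the vectors $v\Phi$ followed by $y_1,\dots,y_N$, where $v$ runs over the monomial basis of $V_\m$. Let $c_2$ be the determinant of the coefficients of the vectors $\Psi w$ followed by $Z_1,\dots,Z_M$, where $w$ runs over the monomial basis of $W_{\n'}$. The number
\begin{equation}\label{eq:gamma}
\gamma=(-1)^{M(N+\varepsilon)}\,c_1^{-1}c_2\det\big(\sigma_j(y_i)\big)
\end{equation}
is non-zero and does not depend on the moments.

\begin{thm}\label{thm:formula}
If $(\m',\n')$ is not regular for $\mu$, then $(\m,\n)$ is not regular for $\wt\mu$. Otherwise, let $U_1,\dots,U_s$ be a basis of $E(\m',\n')$, for instance one from Lemma \ref{lem:basis}, and let $\kappa$ be as in \eqref{eq:kappa}. Then
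\begin{align}
\det\begin{pmatrix}U_1(x)&\cdots&U_s(x)\\ \bm\sigma(U_1)&\cdots&\bm\sigma(U_s)\\ \bm\rho(U_1)&\cdots&\bm\rho(U_s)\end{pmatrix}&=\gamma\kappa\,\wt P_{\m,\n}(x)\Phi(x)&&\text{if }\varepsilon=1,\label{eq:formula}\\
\det\begin{pmatrix}\bm\sigma(U_1)&\cdots&\bm\sigma(U_s)\\ \bm\rho(U_1)&\cdots&\bm\rho(U_s)\end{pmatrix}&=\gamma\kappa\,\wt\tau_{\m,\n}&&\text{if }\varepsilon=0.\label{eq:tau}
\end{align}
In particular, $(\m,\n)$ is regular for $\wt\mu$ if and only if the determinant on the left is non-zero.
\end{thm}

\begin{rem}
The rows are explicit. The $\sigma_j$ can be chosen among the Laurent coefficients of $U\Phi^{-1}$, at the zeros of $\det\Phi$ and at infinity, whose vanishing expresses that $U\Phi^{-1}\in V_\m$. At a simple zero $z$ with $\Phi(z)u=0$ this gives $U\mapsto U(z)u$.

As in \cite{KV}, one may always take $\rho_j(U)=\ip U{Z_j}_{\check\mu}$, where $\Phi\check\mu=\wt\mu$. If $Z_j=\Psi A$ with $A\in\cW$, one may take $\ip UA_\mu$. Suppose that $d\wt\mu=\Phi\,d\mu\,\Psi^{-1}$ is a matrix of measures and that $Z_j=\Psi(x)u/(x-w)$, where $\Psi(w)u=0$ and $w$ is outside the support. Then one may take the function of the second kind $\int U\,d\mu\,u/(x-w)$.
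\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
If the window is not regular, some non-zero $A\in W_{\n'}$ is $\mu$-orthogonal to $V_{\m'}$. By \eqref{eq:normalform}, the non-zero vector $\Psi A\in W_\n$ is $\wt\mu$-orthogonal to $V_\m$. So $(\m,\n)$ is not regular for $\wt\mu$.

Suppose the window is regular and $\varepsilon=1$. Apply an arbitrary functional $\xi$ to the left side of \eqref{eq:formula}. By Lemma \ref{lem:kappa} the result is
$$\kappa\,[\xi,\bm\sigma,\bm\rho]=(-1)^{M(N+1)}\kappa\,[\bm\rho,\xi,\bm\sigma].$$
Multiply the last bordered matrix on the left by the coefficient matrix that defines $c_1$. By \eqref{eq:normalform}, the row belonging to $v\Phi$ becomes
$$\Big(\ \big(\ip v{\Psi w}_{\wt\mu}\big)_w,\quad\big(\ip v{Z_j}_{\wt\mu}\big)_j,\quad\xi(v\Phi),\quad0,\dots,0\ \Big).$$
The product is therefore block triangular. Its upper block has determinant $c_2\,\xi(\wt P_{\m,\n}\Phi)$, and its lower block is $(\sigma_j(y_i))$. This proves \eqref{eq:formula}. For $\varepsilon=0$ omit $\xi$. The upper block then has determinant $c_2\wt\tau_{\m,\n}$.
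\end{proof}

\subsection{The Minimal Number of Terms}\label{ss:minimal}\hfill\\

Consider expressions
$$\sum_jC_j(x)\,P_{\bk_j,\bl_j}(x),$$
where the $C_j$ are non-zero scalar polynomials and the $P_{\bk_j,\bl_j}$ are multiple orthogonal polynomials of $\mu$. The \emph{length} of such an expression is $\sum_j(1+\deg C_j)$. For constant coefficients this is the number of terms. The indices are unrestricted, and both the indices and the coefficients may depend on the pair $(\mu,\wt\mu)$ in any way.

\begin{thm}\label{thm:minimal}
Fix $L_1,L_2,R_1,R_2$, and define $f,g,\Phi,\Psi$ as in \eqref{eq:PhiPsi}. For a generic pair in $\cR$, the least length of an expression equal to $\wt P_{\m,\n}\Phi$ is exactly
$$s(\m,\n)=|\m^+|-|\n^-|.$$
This holds at every index with $|\m|=|\n|+1$ such that
\begin{equation}\label{eq:large}
\min_am_a\ge\min\{1,\deg g\},\qquad\min_bn_b\ge(p+2q)\deg f.
\end{equation}
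In particular, it holds at all indices when $L_1=I$ and $R_2=I$.
\end{thm}

\begin{rem}
The matrices $L_i$ and $R_i$ are arbitrary. Only the moments are generic, and this is necessary: for a symmetric measure, an even $\Phi$ and $\Psi=1$, every second term in \eqref{eq:uvarov} vanishes. Some condition like \eqref{eq:large} is also necessary, although we have not optimized the constant. For $\wt\mu=(x\mu_1,\mu_2)$ and $\n=(0,n_2)$ with $n_2\ge1$, we have $s=3$, but $x\wt P_\n=xP_\n$ has length $2$. The theorem counts multiple orthogonal polynomials. It does not concern determinants built from other objects, such as Christoffel--Darboux kernels.
\end{rem}

\begin{cor}\label{cor:bounded}
For generic pairs, the least length of $\wt P_{\m,\n}\Phi$ is bounded over all indices if and only if each of $\Phi$ and $\Psi$ has exactly one non-zero entry in every row and column.
\end{cor}

\begin{proof}
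We have $s(\m,\n)=1+N+M$ with $N=|\m^+|-|\m|\ge0$ and $M=|\n|-|\n^-|\ge0$. If both matrices have the stated form, then $N\le\deg\det\Phi$ and $M\le\deg\det\Psi$, and Theorem \ref{thm:formula} gives the bound.

If $\Phi$ is not of this form, some row $a$ has two non-zero entries, and then $N\ge m_a-\sum_{c\ne a}m_c$. If $\Psi$ is not of this form, there is an $a$ such that every column has a non-zero entry outside row $a$, and then $M\ge n_a-p\max_{c\ne a}n_c$. In either case $s(\m,\n)$ is unbounded on the indices satisfying \eqref{eq:large}.
\end{proof}

The proof of Theorem \ref{thm:minimal} rests on a symmetry. Translating $x$ and rescaling the rows and columns of $\mu$ preserves the family of multiple orthogonal polynomials, but moves the perturbation. So a short formula for one perturbation yields one for a whole curve of perturbations, with the same polynomials of $\mu$. Liouville's theorem on this curve then shows that these polynomials span $E(\m^+,\n^-)$.

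For use in Section \ref{ss:prefactor} we allow an arbitrary scalar prefactor. Fix a monic polynomial $\Theta$ of degree $\theta$. Fix an index with $|\m|=|\n|+1$ that satisfies the first inequality in \eqref{eq:large}. Finally, fix finitely many indices $(\bk_j,\bl_j)$ and integers $\delta_j\ge0$, and put
$$S_\mu=\spn\{x^iP_{\bk_j,\bl_j}:0\le i\le\delta_j\},\qquad d=\max_\mu\dim S_\mu.$$
In the next three lemmas we assume that
\begin{equation}\label{eq:H}
\text{the set of pairs in $\cR$ with }\Theta\wt P_{\m,\n}L\in S_\mu\text{ is not thin.}
\end{equation}
Our aim is to deduce that $d\ge s(\m,\n)$ when $\Theta=f$. There are countably many choices of $(\bk_j,\bl_j,\delta_j)$, so this will prove the lower bound.

Define
$$V'=V_\m L,\qquad W'=\{R_2C:\ C\in\cW,\ RC\in W_\n\}.$$
Then $\dim V'=|\m|>|\n|\ge\dim W'$. By \eqref{eq:PhiPsi}, $fA\in W'$ if and only if $\Psi A\in W_\n$. In particular,
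\begin{equation}\label{eq:W1}
fu\e_b\in W'\iff\deg u<n_b^-\qquad(u\in\C[x]).
\end{equation}
Let $\phi_b$ be the monic least common denominator of the column $R_2^{-1}\e_b$, so that $f=\lcm(\phi_1,\dots,\phi_p)$. There is a multi-index $\bh\in\N^p$ such that
\begin{equation}\label{eq:W2}
W'\cap\C[x]\e_b=\{\phi_bu\e_b:\deg u<h_b\}.
\end{equation}
It satisfies
\begin{equation}\label{eq:W3}
|\bh|\le|\n|,\qquad|\bh|-h_b\le|\n|-\min_cn_c\quad\text{for each }b.
\end{equation}
The first inequality is clear. For the second, note that $RR_2^{-1}$ embeds $\{A\in W':A_b=0\}$ into $\{Z\in W_\n:(R_2R^{-1}Z)_b=0\}$. If $(R_2R^{-1})_{bc}\ne0$, the latter space meets $\C[x]\e_c$ only in $0$, so its dimension is at most $|\n|-n_c$.

The first lemma removes $\wt\mu$ from the problem.

\begin{lem}\label{lem:A}
If $\dim S_\mu=d$ and $U\in V'$ is $\mu$-orthogonal to $W'$, then $\Theta U\in S_\mu$.
\end{lem}

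\begin{proof}
Let $F(U,\mu)$ be the list of minors of order $d+1$ of the coefficient matrix of $\Theta U$ and the vectors $x^iP_{\bk_j,\bl_j}$. It is linear in $U$ and polynomial in the moments. It vanishes if $\Theta U\in S_\mu$, and the converse holds when $\dim S_\mu=d$. By \eqref{eq:H}, $F(\wt P_{\m,\n}L,\mu)=0$ identically on $\cR$.

Let $\Omega$ be the set of $P\in V_\m$ with the following two properties:
\begin{itemize}
\item[(a)] $P$ spans $\wt E(\m,\n)$ for some system $\wt\mu$;
\item[(b)] the polynomial vector $PgL_1^{-1}$ is non-zero at every zero of $\det R$.
\end{itemize}
Property (a) holds on a non-empty open set. Indeed, take a perfect $\wt\mu_0$ with polynomial $P_0$. The $|\n|$ linear conditions $\ip P{W_\n}_{\wt\mu}=0$ on the moments are independent and depend continuously on $P\ne0$. For $P$ near $P_0$ they therefore have a solution near $\wt\mu_0$, and $(\m,\n)$ is still regular for it.

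Property (b) fails only on finitely many proper subspaces. If $g\ne1$, this is because $V_\m$ contains all constant rows and $gL_1^{-1}$ is nowhere zero. If $g=1$, it is because $V_\m$ contains some non-zero constant row and $L_1^{-1}$ is everywhere invertible. Thus $\Omega$ has non-empty interior.

Fix $P\in\Omega$, and let $\cR_P$ be the linear space of pairs in $\cR$ with $\ip P{W_\n}_{\wt\mu}=0$. On $\cR_P$ we have $\wt P_{\m,\n}=cP$, where $c$ is a polynomial in the moments. By (a), $c$ is not identically zero. Hence $F(PL,\mu)=0$ on $\cR_P$.

We claim that every $\mu$ with $\ip{PL}{W'}_\mu=0$ occurs in a pair of $\cR_P$. We need a functional $\wt\mu$ on $\cX$ such that
$$\wt\mu(R_1XL_1)=\mu(R_2XL_2)\quad(X\in\cX),\qquad\wt\mu(ZP)=0\quad(Z\in W_\n).$$
It exists if these two prescriptions agree where both apply. So suppose $ZP=R_1XL_1$. Then $X=(R^{-1}Z)(PgL_1^{-1})$, and (b) shows that $C=R^{-1}Z$ has no poles. Hence $R_2C\in W'$, and $\mu(R_2XL_2)=\ip{PL}{R_2C}_\mu=0$, as required.

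Keeping only finitely many moments, the pairs $(U,\mu)$ with $0\ne U\in V'$ and $\ip U{W'}_\mu=0$ form a vector bundle over $V'\setminus\{0\}$. This is a connected complex manifold. We have shown that $F$ vanishes on a non-empty open part of it, so $F$ vanishes on all of it.
\end{proof}

Choose $J$ with $V'\subseteq V_{J\bm1}$ and $W'\subseteq W_{J\bm1}$, and put $K=J+\theta$. For $t\in\C\setminus\{0\}$, let $\Gamma_t$ act on $\cV$ and on $\cW$ by
$$(\Gamma_tU)_a(x)=t^{Ka}U_a(x+t).$$
It preserves every $V_\bk$ and $W_\bl$. The spaces $V(t)=\Gamma_tV'$ and $W(t)=\Gamma_tW'$ define rational curves in Grassmannians, so they extend to all $t\in\PP^1$. We now fix a perfect system $\mu$ with $\dim S_\mu=d$ for which the conclusion of Lemma \ref{lem:generic} holds for these two families. A generic $\mu$ has all three properties.

\begin{lem}\label{lem:B}
Let $\lambda$ be a linear functional on $\cV$ that vanishes on $S_\mu$. There is a polynomial $B_t\in\cW[t]$, of degree at most $\theta$ in $t$ and depending linearly on $\lambda$, with the following properties. Put
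$$\omega_t(U)=\lambda\big(\Theta(x+t)U\big)-\ip U{B_t}_\mu.$$
Then, for all $t\in\C$ and all $a$ and $b$,
\begin{equation}\label{eq:split}
\omega_t\big(U_a(x+t)\e_a\big)=0\quad\text{for }U\in V',\qquad\qquad B_{t,b}(x-t)\,\e_b\in W'.
\end{equation}
\end{lem}

\begin{proof}
For $t\ne0,\infty$ define a system $\mu^t$ by $\mu^t_{ab}[u]=t^{K(a+b)}\mu_{ab}[u(x+t)]$. Then $\ip PA_{\mu^t}=\ip{\Gamma_tP}{\Gamma_tA}_\mu$. Hence $\Gamma_t$ maps each multiple orthogonal polynomial of $\mu^t$ to a non-zero multiple of that of $\mu$ at the same index. It follows that $\Gamma_tS_{\mu^t}=S_\mu$. Lemma \ref{lem:A}, applied to $\mu^t$, now shows that $\Theta(x+t)U\in S_\mu$ whenever $U\in V(t)$ is $\mu$-orthogonal to $W(t)$.

The functional $U\mapsto\lambda(\Theta(x+t)U)$ on $V(t)$ therefore vanishes on all vectors orthogonal to $W(t)$. So it equals $\ip U{B_t}_\mu$ for some $B_t\in W(t)$, and $B_t$ is unique by the choice of $\mu$.

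Near any $t_0\in\PP^1$ choose holomorphic bases of $V(t)$ and $W(t)$. The matrix of the pairing in these bases has full column rank at $t_0$, again by the choice of $\mu$. Cramer's rule, applied with a maximal minor that is non-zero at $t_0$, shows that $B_t$ is holomorphic near $t_0$ if $t_0$ is finite, and that $B_t=O(t^\theta)$ if $t_0=\infty$. Since $B_t$ takes values in the finite-dimensional space $W_{J\bm1}$, it is a polynomial in $t$ of degree at most $\theta$.

For $U\in V'$ and $t\ne0$ we have
$$0=\omega_t(\Gamma_tU)=\sum_at^{Ka}\,\omega_t\big(U_a(x+t)\e_a\big),\qquad\Gamma_t^{-1}B_t=\sum_bt^{-Kb}B_{t,b}(x-t)\e_b\in W'.$$
The factors multiplying $t^{Ka}$ and $t^{-Kb}$ are polynomials in $t$ of degree less than $K$. So different summands involve different powers of $t$, and \eqref{eq:split} follows.
\end{proof}

By \eqref{eq:W2} and \eqref{eq:split},
\begin{equation}\label{eq:factor}
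B_{t,b}(x)=\phi_b(x+t)\,C_b(x,t),\qquad\deg_xC_b<h_b,\quad\deg_tC_b\le\theta.
\end{equation}
Let $B\in W_\bh$ be the coefficient of $t^\theta$ in $B_t$. We can write
\begin{equation}\label{eq:G}
B_t(x)=\Theta(x+t)B(x)+G(x,x+t),\qquad\deg_zG(x,z)<\theta.
\end{equation}

\begin{lem}\label{lem:C}
The coefficients of $G(x,z)$ with respect to $z$ lie in $W_{\bh+\theta\bm1}$. They are orthogonal to a space $V_\bk$ that does not depend on $\lambda$ and has $|\bk|\ge|\m|-2q\theta$. If $f$ divides $\Theta$ and $\min_bn_b\ge(p+2q)\theta$, then $f(z)$ divides $G(x,z)$.
\end{lem}

\begin{proof}
By \eqref{eq:factor} and \eqref{eq:G},
\begin{equation}\label{eq:Gb}
G_b(x,z)=\phi_b(z)\,C_b(x,z-x)-\Theta(z)B_b(x).
\end{equation}
This gives the degree bound.

Since $\det L\ne0$, there is a permutation $\pi$ such that $L_{\pi(a),a}\ne0$ for all $a$. Let $\m(j)$ be the multi-index with entries $\max\{0,m_{\pi(a)}-j\}$. Write $\omega_t=\sum_{j=0}^\theta t^{\theta-j}\omega^{(j)}$. We claim that $\omega^{(j)}$ vanishes on $V_{\m(j)}$.

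Fix $a$ and put $u=L_{\pi(a),a}$. Apply \eqref{eq:split} to polynomial multiples of row $\pi(a)$ of $L$. Since translation preserves degrees, we get
$$\omega_t\big(u(x+t)v(x)\e_a\big)=0\qquad\text{whenever }\deg v<m_{\pi(a)}.$$
Expand $u(x+t)=\sum_it^{\deg u-i}u_i(x)$, where $\deg u_i\le i$ and $u_0$ is a non-zero constant. Comparing powers of $t$ gives $\sum_{i=0}^j\omega^{(j-i)}(u_iv\e_a)=0$ for $0\le j\le\theta$. If $\deg v<m_{\pi(a)}-j$, the terms with $i\ge1$ vanish by induction on $j$. This proves the claim.

Now $\omega^{(0)}=\lambda-\ip\cdot B_\mu$, so \eqref{eq:G} gives
$$\ip U{G(x,x+t)}_\mu=\omega^{(0)}\big(\Theta(x+t)U\big)-\omega_t(U).$$
By the claim, the right side vanishes for $U\in V_{\m(\theta)}$. The coefficients of $G(x,x+t)$ with respect to $t$ are thus orthogonal to $V_{\m(\theta)}$. Substitute $t=z-x$. The coefficients of $G(x,z)$ with respect to $z$ are combinations of the former coefficients, with polynomial multipliers of degree less than $\theta$. Hence they are orthogonal to $V_\bk$ with $\bk=\m(2\theta)$.

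Finally, suppose that $f$ divides $\Theta$, and fix $b$. Let $\overline G$ be the remainder of the vector $G(x,z)$ on division by $\phi_b(z)$. Its coefficients are linear combinations of those of $G$, so they are orthogonal to $V_\bk$. By \eqref{eq:Gb} their $b$-th entry is zero. They therefore lie in $W_\bl$, where $l_b=0$ and $l_c=h_c+\theta$ for $c\ne b$. By \eqref{eq:W3} and the assumption on $\n$,
$$|\bl|\le|\n|-\min_cn_c+(p-1)\theta\le|\m|-2q\theta\le|\bk|.$$
Since $\mu$ is perfect, $\overline G=0$. Thus every $\phi_b(z)$ divides all entries of $G$, and so does their least common multiple $f(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
For a generic pair both systems are perfect. Theorem \ref{thm:formula}, with the smallest window and the second basis in Lemma \ref{lem:basis}, then gives an expression of length at most $s(\m,\n)$.

For the lower bound, assume \eqref{eq:H} with $\Theta=f$, and let $\lambda$ vanish on $S_\mu$. By Lemma \ref{lem:C}, $G$ is divisible by $f(z)$. Its degree in $z$ is less than $\deg f$, so $G=0$ and $B_t=f(x+t)B$.

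The second part of \eqref{eq:split} at $t=0$ gives $fB_b\e_b\in W'$ for each $b$. Hence $B\in W_{\n^-}$ by \eqref{eq:W1}. The first part of \eqref{eq:split} says that $\lambda-\ip\cdot B_\mu$ vanishes on all vectors
$$U_a(x+t)\e_a,\qquad U\in fV'=V_\m\Phi,\quad t\in\C,\quad1\le a\le q.$$
The translates of a polynomial span all polynomials of at most its degree, so these vectors span $V_{\m^+}$. Thus $\lambda=\ip\cdot B_\mu$ on $V_{\m^+}$, and $\lambda$ vanishes on $E(\m^+,\n^-)$.

This holds for every $\lambda$ that vanishes on $S_\mu$. Hence $E(\m^+,\n^-)\subseteq S_\mu$, and
$$\sum_j(1+\delta_j)\ge d\ge|\m^+|-|\n^-|.$$
So for each of the countably many choices of an index satisfying \eqref{eq:large} and of data $(\bk_j,\bl_j,\delta_j)$ with $\sum_j(1+\delta_j)<s(\m,\n)$, the pairs with $\wt P_{\m,\n}\Phi\in S_\mu$ form a thin set. The union of these sets is thin.
\end{proof}

\subsection{Other Prefactors for Type II Polynomials}\label{ss:prefactor}\hfill\\

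One might hope to shorten the formula by multiplying $\wt P_\n$ by a different polynomial. Let $q=1$. The scalars $L_1$ and $L_2$ can be absorbed into $R_1$ and $R_2$, so we take $L_1=L_2=1$. Then $L=1$ and $\Phi=f$.

\begin{thm}\label{thm:prefactor}
Let $q=1$, and let $\Theta$ be any monic polynomial. For a generic pair in $\cR$, every expression equal to $\Theta\wt P_\n$ has length at least $s(|\n|+1,\n)$, provided that
$$\min_bn_b^-\ge(p+2)(\deg\Theta+\deg\Phi).$$
\end{thm}

\begin{rem}
The polynomial $\Theta$ is fixed before the pair is chosen. We have not settled the case of prefactors that depend on the moments, nor that of matrix prefactors other than $\Phi$ when $q>1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:prefactor}]
Put $m=|\n|+1$, so that $s=m+\deg f-|\n^-|$. Assume \eqref{eq:H} and keep the notation of Section \ref{ss:minimal}. We must show that $d\ge s$. By \eqref{eq:split},
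\begin{equation}\label{eq:q1}
\lambda\big(\Theta(x+t)P\big)=\ip P{B_t}_\mu,\qquad P\in V_m,\quad t\in\C.
\end{equation}

We claim that if $B=0$, then $\lambda$ vanishes on $V_{m+\theta}$. The coefficient of $t^\theta$ in \eqref{eq:q1} shows that $\lambda$ vanishes on $V_m$. Suppose that $j<\theta$ is least with $\lambda(x^{m+j})\ne0$. The left side of \eqref{eq:q1} then has degree at most $\theta-j-1$ in $t$. Its coefficient at this power is $\binom\theta{j+1}\lambda(x^{m+j})$ times the coefficient of $x^{m-1}$ in $P$. Hence $B_t\ne0$, and the leading coefficient of $B_t$ with respect to $t$ is orthogonal to $V_{m-1}$. By \eqref{eq:factor} this coefficient lies in $W_\bh$. Since $|\bh|\le m-1$ and $\mu$ is perfect, it is zero. This contradiction proves the claim.

Let $\beta$ be the dimension of the space of vectors $B$ obtained as $\lambda$ varies. By the claim,
$$d\ge\dim(S_\mu\cap V_{m+\theta})\ge m+\theta-\beta.$$

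Suppose first that $f$ divides $\Theta$. Every row of $\Psi$ has a non-zero entry, so $\min_bn_b\ge\min_bn_b^-$, and the last part of Lemma \ref{lem:C} applies. It gives $B_t=f(x+t)B'_t$ with $B'_t\in\cW[t]$. By \eqref{eq:split} and \eqref{eq:W1}, $B'_t\in W_{\n^-}$ for all $t$, and therefore $B\in W_{\n^-}$. Thus $\beta\le|\n^-|$ and $\theta\ge\deg f$, which gives $d\ge s$.

Otherwise some $\phi_b$ does not divide $\Theta$. Reduce \eqref{eq:Gb} modulo $\phi_b(z)$. This shows that $B_b$ is the $b$-th entry of a linear combination of the coefficients of $G$. By Lemma \ref{lem:C} and perfectness, these coefficients lie in a fixed space of dimension
$$\max\{0,\ |\bh|+p\theta-|\bk|\}\le(p+2)\theta.$$
Also $h_c\le n_c^-+\deg f$ for each $c$, by \eqref{eq:W1} and \eqref{eq:W2}. Therefore
$$\beta\le\sum_{c\ne b}h_c+(p+2)\theta\le|\n^-|-n_b^-+(p-1)\deg f+(p+2)\theta\le|\n^-|-\deg f,$$
and again $d\ge s$.
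\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Diagonal Perturbations: the Two Normality Determinants}\hfill\\

Let $\mu=(\mu_1,\dots,\mu_r)$ be perfect. Every diagonal rational perturbation can be written in each of the two forms
$$\text{(II)}\quad\Psi_j\wt\mu_j=\Phi\mu_j,\qquad\qquad\text{(I)}\quad\Psi\wt\mu_j=\Phi_j\mu_j,$$
with monic polynomials, which in general differ between the two forms. We denote their degrees by $M_j$ and $N$ in (II), and by $M$ and $N_j$ in (I). We first recall the determinants of \cite{KV}.

Let $\Theta$ be monic with zeros $\zeta_1,\dots,\zeta_\theta$, repeated according to multiplicity. Let $l_k$ be the number of $i<k$ with $\zeta_i=\zeta_k$. Put
$$\sigma_k^\Theta(u)=u^{(l_k)}(\zeta_k),\qquad Z_k^\Theta=\frac{l_k!\,\Theta(x)}{(x-\zeta_k)^{l_k+1}},\qquad\Delta(\Theta)=\det\big(\sigma_k^\Theta(x^{i-1})\big)_{i,k=1}^\theta.$$
The confluent Vandermonde determinant $\Delta(\Theta)$ is non-zero. For simple zeros it equals $\prod_{i<k}(\zeta_k-\zeta_i)$.

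In case (II), let $\n\ge\bm M$ and $s=N+|\bm M|$. An \emph{admissible sequence} $\bk_0,\dots,\bk_s$ has $|\bk_0|=|\n|+N$ and $\n-\bm M\le\bk_j\le\bk_0$. In addition, for each $j\ge1$ some entry of $\bk_j$, in position $b_j$, is smaller than the same entry of every earlier multi-index. The columns of $D^{(II)}_\n$ correspond to the monic type II polynomials $U$ at $\bk_1,\dots,\bk_s$. Its rows are $\sigma_k^\Phi(U)$ and $\check\mu_j[UZ_k^{\Psi_j}]$, where $\Phi\check\mu_j=\wt\mu_j$.

In case (I), let $|\n|>M$ and $s=|\bm N|+M$. An admissible sequence now has $|\bk_0|=|\n|-M$ and $\bk_0\le\bk_j\le\n+\bm N$, and the entry of $\bk_j$ in position $b_j$ is larger than the same entry of every earlier multi-index. The columns of $D^{(I)}_\n$ correspond to the normalized type I polynomials $U=(U_1,\dots,U_r)$ at $\bk_1,\dots,\bk_s$. Its rows are $\sigma_k^{\Phi_j}(U_j)$ and $\sum_j\check\mu_j[U_jZ_k^\Psi]$, where $\Phi_j\check\mu_j=\wt\mu_j$.

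\begin{thm}\label{thm:D}
With signs that depend only on the degrees and the multi-indices,
\begin{align*}
D^{(II)}_\n&=\pm\,\Delta(\Phi)\prod_{j=1}^r\Delta(\Psi_j)\cdot\frac{\wt\tau_\n}{\tau_{\bk_0}}\prod_{j=1}^s\frac{\tau_{\bk_j+\e_{b_j}}}{\tau_{\bk_j}},\\
D^{(I)}_\n&=\pm\,\Delta(\Psi)\prod_{j=1}^r\Delta(\Phi_j)\cdot\frac{\wt\tau_\n}{\tau_{\bk_0}}\prod_{j=1}^s\frac{\tau_{\bk_j-\e_{b_j}}}{\tau_{\bk_j}}.
\end{align*}
In particular, if both sequences move by unit steps, then
$$\frac{\tau_{\n+\bm N}\,D^{(I)}_\n}{\Delta(\Psi)\prod_j\Delta(\Phi_j)}=\pm\,\wt\tau_\n=\pm\,\frac{\tau_{\n-\bm M}\,D^{(II)}_\n}{\Delta(\Phi)\prod_j\Delta(\Psi_j)}.$$
\end{thm}

\begin{rem}
The two determinants thus differ by an explicit non-zero factor that does not involve the point masses. This answers the question in the last remark of \cite{KV}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:D}]
On polynomials of degree less than $\deg\Theta$, let $(u,v)$ be the sum of the finite residues of $uv/\Theta$. In the monomial basis this form has an anti-triangular matrix with ones on the anti-diagonal. Also $(u,Z_k^\Theta)=\sigma_k^\Theta(u)$. Hence the coefficient matrix of the polynomials $Z_k^\Theta$ has determinant $\pm\Delta(\Theta)$.

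In case (II), apply \eqref{eq:tau} to the index $(|\n|,\n)$ and the window $(|\n|+N,\n-\bm M)$, with $y_i=x^{i-1}$. Then $c_1=\pm1$ and $c_2=\pm\prod_j\Delta(\Psi_j)$, so $\gamma=\pm\Delta(\Phi)\prod_j\Delta(\Psi_j)$.

To compute $\kappa$, let $i_j$ be the entry of $\bk_j$ in position $b_j$, and let $\xi_j(U)=\mu_{b_j}[x^{i_j}U]$. By admissibility the $s$ pairs $(b_j,i_j)$ are distinct. They therefore exhaust the pairs $(b,i)$ with $n_b-M_b\le i<(\bk_0)_b$, and $[\xi_1,\dots,\xi_s]=\pm\tau_{\bk_0}$. Moreover, $\xi_j$ vanishes on the earlier columns and takes the value $\pm\tau_{\bk_j+\e_{b_j}}/\tau_{\bk_j}$ on the $j$-th column. So the columns form a basis, and \eqref{eq:kappa} gives
$$\kappa=\pm\frac1{\tau_{\bk_0}}\prod_{j=1}^s\frac{\tau_{\bk_j+\e_{b_j}}}{\tau_{\bk_j}}.$$

In case (I), apply \eqref{eq:tau} to the transposed system, the index $(\n,|\n|)$ and the window $(\n+\bm N,|\n|-M)$. Take for the $y_i$ the monomials $x^i\e_a$ with $i<N_a$. Then $\gamma=\pm\Delta(\Psi)\prod_j\Delta(\Phi_j)$. Let $\xi_j(U)$ be the coefficient of $x^{i_j-1}$ in $U_{b_j}$. These functionals pick out exactly the monomials of $V_{\n+\bm N}$ outside $V_{\bk_0}$, so again $[\xi_1,\dots,\xi_s]=\pm\tau_{\bk_0}$. Now $\xi_j$ vanishes on the earlier columns and takes the value $\pm\tau_{\bk_j-\e_{b_j}}/\tau_{\bk_j}$ on the $j$-th column. This gives the second formula.

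For unit steps both products telescope to $\tau_{\bk_0}/\tau_{\bk_s}$.
\end{proof}

\subsection{Diagonal Perturbations: Minimality}\hfill\\

In case (II) with $\n\ge\bm M$, Theorem \ref{thm:minimal} gives the least length $N+|\bm M|+1$ for type II polynomials. In case (I) with $\n\ge\bm1$ and $|\n|>M$, it gives $|\bm N|+M+1$ for type I polynomials. These are the sizes of the determinants in \cite[Theorems 3.1 and 3.3]{KV}.

The two-sided form of the theorem also covers the Christoffel transform $\wt\mu=(\Phi_1\mu_1,\dots,\Phi_r\mu_r)$, which has no point masses. Here $R_2=\diag(\Phi_1,\dots,\Phi_r)$ and $\Phi=\lcm(\Phi_1,\dots,\Phi_r)$. For generic $\mu$ and $\min_jn_j\ge(r+2)\deg\Phi$, the least length of $\Phi\wt P_\n$ is
$$1+(r+1)\deg\Phi-|\bm N|.$$
For pairwise coprime $\Phi_j$ this equals $r|\bm N|+1$, while type I polynomials need only $|\bm N|+1$ terms. The difference in size noted in \cite[Section 4.1]{KV} is therefore unavoidable.

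\subsection{Linear Combinations of Functionals}\hfill\\

Let $\wt\mu=(\mu_1+\mu_2,\mu_2)$. Then $\Phi=1$ and $\n^-=(\min\{n_1,n_2\},n_2)$. For generic $\mu$, the polynomial $\wt P_\n$ needs exactly $1+\max\{0,n_1-n_2\}$ type II polynomials of $\mu$. So even a constant matrix can destroy the bounded size of Uvarov's formula away from the step-line. By Theorem \ref{thm:prefactor}, no fixed prefactor restores it.

\subsection{A Functional That Is Not Quasi-Definite}\hfill\\

Let $d\mu=xe^{-x^2}dx$ on $\mathbb R$, and let $p_{2k}$ be the monic orthogonal polynomial of degree $2k$ for the weight $x^2e^{-x^2}$. By parity, $\tau_n\ne0$ exactly for even $n$, and $\mu[x^jp_{2k}]$ first becomes non-zero at $j=2k+1$. Hence $E(2k+2,2k)$ has the basis $xp_{2k},p_{2k}$, and both $P_{2k}$ and $P_{2k+1}$ are multiples of $p_{2k}$.

For $\wt\mu=(x-z)\mu$, formula \eqref{eq:formula} says that $(x-z)\wt P_{2k}$ is a non-zero multiple of $p_{2k}(z)(x-z)p_{2k}(x)$. All orthogonal polynomials of $\mu$ are even, so for $p_{2k}(z)\ne0$ this is not a linear combination of them. The powers $x^i$ in Lemma \ref{lem:basis} therefore cannot be omitted.

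\section{Example: Shifting the order of the Macdonald weights}\label{sec:example}

For $\alpha>-1$ and $\nu\ge0$, let $\eta_\nu$ be the measure $2x^{\alpha+\nu/2}K_\nu(2\sqrt x)\,dx$ on $(0,\infty)$, where $K_\nu$ is the Macdonald function. The multiple orthogonal polynomials of $\mu=(\eta_\nu,\eta_{\nu+1})$ were studied in \cite{VAY}. The moments are
$$\eta_\nu[x^k]=\Gamma(k+\alpha+1)\,\Gamma(k+\alpha+\nu+1),$$
and they give $\eta_{\nu+2}=x\eta_\nu+(\nu+1)\eta_{\nu+1}$. The shifted system $\wt\mu=(\eta_{\nu+1},\eta_{\nu+2})$ is thus a non-diagonal perturbation $\wt\mu=\mu R_2$, with
$$R_2=\begin{pmatrix}0&x\\1&\nu+1\end{pmatrix},\qquad\Phi=x,\qquad\Psi=\begin{pmatrix}-\nu-1&x\\1&0\end{pmatrix}.$$
For $n_1\ge1$ we find
$$\n^-=(\min\{n_1,n_2\},\,n_1-1),\qquad s=3+\max\{0,n_2-n_1\}.$$

A complement of $\Psi W_{\n^-}$ in $W_\n$ is spanned by $\e_1$ and the vectors $x^i\e_2$ with $n_1\le i<n_2$. The rows of the determinant may therefore be taken as
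$$U(0),\qquad\eta_{\nu+1}\Big[\frac{U(x)-U(0)}x\Big],\qquad\eta_{\nu+2}[x^{i-1}U]\quad(n_1\le i<n_2).$$
With these rows and any basis $U_1,\dots,U_s$ of $E(|\n|+2,\n^-)$, formula \eqref{eq:formula} gives $x\wt P_\n$ up to a non-zero constant. When $n_1\ge n_2$ and the multi-indices involved are normal, one can take the three columns
$$P_{(n_2,n_1-1)},\qquad P_{(n_2,n_1)},\qquad P_{(n_2+1,n_1)}.$$
When $n_2>n_1$, the determinant gains one column for each unit of $n_2-n_1$. By Theorem \ref{thm:minimal}, for $n_1,n_2\ge4$ no formula with fewer terms holds for all systems perturbed by this matrix $R_2$.

\end{document}
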